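\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The singular set of the extremal function of a real convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Siciak--Zaharjuta extremal function of a positively curved convex body in $\RR^n$ with $C^r$ boundary, $r\geq3$, is $C^r$ outside a closed set of Hausdorff dimension at most $2n-1$. The bound is sharp. It fails for $r=2$, and it fails for $r=\infty$ if the curvature may vanish. We also disprove a conjecture of Burns, Levenberg and Ma`u, and find a planar convex body whose extremal function is smooth on its whole complement.
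\end{abstract}

\maketitle

\section{Introduction}

The Siciak--Zaharjuta extremal function $V_K$ of a compact set $K\subset\CC^n$ is the upper envelope of the plurisubharmonic functions $u$ on $\CC^n$ with $u\leq0$ on $K$ and $u(z)\leq\log^+|z|+O(1)$. In this paper $K$ is a convex body in $\RR^n\subset\CC^n$, $n\geq2$, and $\partial K$ is its boundary in $\RR^n$. We study the \emph{singular set}
$$
\Sigma_r(K)=\{z\in\CC^n\setminus K:\ V_K\text{ is not $C^r$ in any neighborhood of }z\}.
$$
Dimension means Hausdorff dimension, and $\cH^s$ is Hausdorff measure.

Lundin \cite{Lu} and Baran \cite{Ba} computed $V_K$ for symmetric bodies and for simplices. For general $K$, Burns, Levenberg and Ma`u \cite{BLM1,BLM2} showed that each point of $\CC^n\setminus K$ lies on the complexification of an inscribed \emph{extremal ellipse}, along which $V_K$ is harmonic. Ma`u \cite{Ma} later reproved this by expressing the extremal function of a polytope as a maximum over simplices and strips.

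The closest earlier work on smoothness is \cite[\S3]{BLM3}. Its main theorem states that if $n=2$ and $\partial K$ is $C^r$, $r\geq2$, then $\Sigma_r(K)$ has dimension at most $3$. The arguments there are confined to the plane, and we know of no later extension. One would like the bound $2n-1$ for every $n$. We prove this in Section 3, under the following hypotheses.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $K\subset\RR^n$ be a convex body with $C^r$ boundary, $r\in\{2,3,\dots,\infty,\omega\}$.
\begin{enumerate}
\item If $\partial K$ has positive Gauss curvature, then $\Sigma_r(K)$ has Lebesgue measure zero.
\item If in addition $\partial K$ is $C^{2,\alpha}$, $0<\alpha\leq1$, then $\Sigma_r(K)$ has $\sigma$-finite $\cH^{2n-\alpha}$ measure. In particular, $\dim\Sigma_r(K)\leq2n-1$ if $r\geq3$.
\item If $r=\omega$, then $\dim\Sigma_r(K)\leq 2n-1$ with no curvature hypothesis.
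\end{enumerate}}
\medskip

Section 4 shows that the exponents are optimal and that the curvature hypothesis cannot be dropped.

\medskip
\noindent{\bf Theorem \ref{sharp}.} {\it Let $n\geq2$.
\begin{enumerate}
\item We have $\cH^{2n-1}(\Sigma_1(K))>0$ for all $K$ in a nonempty open set of convex bodies.
\item For $0<\alpha<1$ and $\epsilon>0$, there is a positively curved $C^{2,\alpha}$ body with $\dim\Sigma_2(K)>2n-\alpha-\epsilon$.
\item There is a strictly convex $C^\infty$ body for which $\Sigma_8(K)$ has positive Lebesgue measure.
\end{enumerate}}
\medskip

Thus, for Hausdorff dimension, the planar statement in \cite{BLM3} needs correcting. It fails for $r=2$. It also fails for $8\leq r\leq\infty$ without positive curvature, which the two-point computation in \cite{BLM3} uses tacitly. For bodies with points of zero curvature, we do not decide the range $3\leq r\leq7$, nor whether $\Sigma_r(K)$ is always nowhere dense.

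Section 3 of \cite{BLM3} ends with a two-part conjecture on approximating $V_K$, and with the question whether $V_K$ can be smooth on the whole complement of $K$. Both parts of the conjecture are false (Theorem \ref{conj}). The question is answered in Section 5.

\medskip
\noindent{\bf Theorem \ref{empty}.} {\it There is a convex body $K\subset\RR^2$ with $V_K\in C^\infty(\CC^2\setminus K)$.}
\medskip

Our main tool, set up in Section 2, is a convex minimization problem whose value is $\cosh V_K$. The reduction to finitely many contact equations is standard in optimization \cite{BS}. The singular set behaves much like a cut locus, for which comparable bounds are due to Itoh and Tanaka \cite{IT}, Li and Nirenberg \cite{LN}, and Crasta and Malusa \cite{CM}.

\section{Background}

Assume that $0$ is interior to $K$, and let $\gamma$ be the gauge of $K$. Put $m=n+1$, and for $(x_0,x)\in\RR^m$ let
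$$\ell(x_0,x)=x_0,\qquad g(x_0,x)=x_0-\gamma(x).$$
Then $\cK=\{g\geq0\}$ is the cone over $\{1\}\times K$. Let $\cK^*$ be the cone of linear forms that are nonnegative on $\cK$. We extend forms $\Lambda$ to $\CC^m$ and identify them with the affine functions $\Lambda(1,\cdot)$.

For $A\in\RR^m$ and $Z\in\CC^m$, consider the curve
$$X(\theta)=A+\Re(e^{i\theta}Z),\qquad\theta\in\TT=\RR/2\pi\mathbb Z.$$
Call it \emph{admissible} if it lies in $\cK$, and set
$$U(Z)=\min\{\ell(A):\ X\text{ is admissible}\}.$$
The minimum exists because $A$, the mean of $X$, lies in $\cK$. A curve attaining it is \emph{optimal at $Z$}. The function $U$ is finite and convex, and $U(\lambda Z)=|\lambda|U(Z)$ for $\lambda\in\CC$.

Suppose $Z=(1,z)$ and $A=(\cosh t,b)$ with $t>0$. There are unique $a\in\RR^n$ and $c\in\CC^n$ with $z=a+ce^t+\bar ce^{-t}$ and $b=a\cosh t+c+\bar c$. With $F(\zeta)=a+c\zeta+\bar c/\zeta$, a computation gives
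\begin{equation}\label{ell}
X(\theta)=(\cosh t+\cos\theta)\Bigl(1,\,F\Bigl(\frac{e^{t+i\theta}+1}{e^{i\theta}+e^t}\Bigr)\Bigr).
\end{equation}
So admissible curves correspond to ellipses $F(\{|\zeta|=1\})\subset K$, possibly segments, with $F(e^t)=z$. The optimal curves give the extremal ellipses.

A \emph{multiplier} for an admissible curve $X$ is a finite family $(\theta_j,\Lambda_j)_{j=1}^k$ with
$$\Lambda_j\in\cK^*\setminus\{0\},\qquad\sum\Lambda_j=\ell,\qquad\Lambda_j(X(\theta_j))=0.$$
We attach to it the form $P=-\sum e^{i\theta_j}\Lambda_j$. Part (3) below is a dual version of the maximum formula of \cite{Ma}.

\begin{proposition}\label{dual}
\begin{enumerate}
\item An admissible curve is optimal if and only if it has a multiplier. The $\Lambda_j$ can be chosen linearly independent.
\item In that case $-e^{i\theta_j}\Lambda_j(Z)=|\Lambda_j(Z)|$ and $U(Z)=\sum|\Lambda_j(Z)|$. If $\tilde X$ is optimal at $Z+W$, then
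\begin{equation}\label{Delta}
\Delta(W):=U(Z+W)-U(Z)-\Re P(W)=\sum\Lambda_j(\tilde X(\theta_j))\geq0 .
\end{equation}
Thus $P$ is a subgradient of $U$ at $Z$.
\item $\cosh V_K(z)=U(1,z)$ for all $z\in\CC^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ have a multiplier. For every admissible $\tilde X$ with data $(\tilde A,\tilde Z)$,
$$\ell(\tilde A)-\Re P(\tilde Z)=\sum\Lambda_j(\tilde X(\theta_j))\geq0,$$
with equality for $X$. This gives optimality and \eqref{Delta}. The function $\Lambda_j(A)+\Re(e^{i\theta}\Lambda_j(Z))$ has minimum $0$ at $\theta_j$, which gives the rest of (2).

Conversely, consider the compact set of $\Lambda\in\cK^*$ with $\Lambda(1,0)=1$ that vanish somewhere on $X$. If $\ell$ is not in its convex hull, there is $B\in\RR^m$ with $\ell(B)<0<\Lambda(B)$ for all these $\Lambda$. Then $X+\epsilon B$ is admissible for small $\epsilon>0$, so $X$ is not optimal. Carath\'eodory's theorem completes (1).

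Admissibility is preserved when $\ell(A)$ alone is increased. So if $t>0$ and $\cosh t\geq U(1,z)$, there is an ellipse as in \eqref{ell}. The maximum principle gives $u(F(\zeta))\leq\log|\zeta|$ for $|\zeta|\geq1$ and every competitor $u$. Hence $V_K(z)\leq t$.

For the reverse inequality, note that $(\Lambda_1,\dots,\Lambda_{k-1})$ maps $K$ into the standard simplex $S$. By \cite{Ba}, $\cosh V_S(w)=\sum|w_j|+|1-\sum w_j|$. The pullback of $V_S$ is a competitor, so $\cosh V_K(z)\geq\sum|\Lambda_j(1,z)|=U(1,z)$.
\end{proof}

Let $\Omega=\{\lambda(1,z):\lambda\in\CC\setminus\{0\},\ z\notin K\}$. Since $V_K>0$ off $K$, we have $\ell(X(\theta))>0$ along optimal curves at points of $\Omega$. The set of points of $\Omega$ near which $U$ is not $C^r$ is
\begin{equation}\label{cone}
\{\lambda(1,z):\ \lambda\neq0,\ z\in\Sigma_r(K)\}.
\end{equation}
If $K$ is strictly convex, the optimal curve at $Z\in\Omega$ is unique, and therefore continuous in $Z$. Indeed, \eqref{Delta} with $W=0$ puts $X(\theta_1)$ and $\tilde X(\theta_1)$ on the same ray, and $\ell$ has the same value at both.

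\section{Smoothness of $V_K$ in $\CC^n$}

Until Theorem \ref{main}, $\partial K$ is $C^r$, $r\geq2$, with positive curvature. Then $g$ is $C^r$ near $M=\partial\cK\setminus\{0\}$. For $Y\in M$ the form $H_Y=-D^2g(Y)$ is positive semidefinite, and it is definite on $\ker\ell\cap\ker Dg(Y)$.

Call a subset of $\CC^m$ \emph{small} if it is Lebesgue null and, when $\partial K$ is $C^{2,\alpha}$, has $\sigma$-finite $\cH^{2m-\alpha}$ measure.

\subsection{The contact equations}

Fix $Z\in\Omega$, its optimal curve $X$, and a multiplier with independent $\Lambda_j$. The $\theta_j$ are then distinct, and $k\geq2$. Put
$$\varphi(\theta)=g(X(\theta))\geq0,\qquad L(\theta)=Dg(X(\theta)).$$
We call a zero of $\varphi$ a \emph{contact}, and a \emph{degenerate} one if $\varphi''$ vanishes there too. Near a contact, concavity and homogeneity of $g$ give $L(\theta)\in\cK^*$ and $L(\theta)(X(\theta))=\varphi(\theta)$.

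Write $L_j,L_j',H_j$ for the values of $L,L',H_X$ at $\theta_j$. Then $\Lambda_j=\mu_jL_j$ with $\mu_j>0$, and $w=(A,Z,(\theta_j),(\mu_j))$ solves
\begin{equation}\label{KKT}
\varphi(\theta_j)=0,\qquad\varphi'(\theta_j)=0,\qquad\sum\mu_jL(\theta_j)=\ell .
\end{equation}
We write this $C^{r-1}$ system of $2k+m$ equations as $\Psi(w)=0$. Put
$$\kappa_j=\varphi''(\theta_j)=L_j(X''(\theta_j))-H_j(X'(\theta_j),X'(\theta_j))\geq0,\qquad D=\{j:\kappa_j=0\},$$
and define the space of relations
$$
\cN=\Bigl\{(a,\tau)\in\RR^k\times\RR^k:\ \tau_j=0\text{ for }j\notin D,\ \ \sum(a_jL_j+\tau_jL_j')=0\Bigr\}.
$$
Since the $L_j$ are independent, every nonzero element of $\cN$ has $\tau\neq0$.

With $\dot X=\dot A+\Re(e^{i\theta}\dot Z)$, the linearization of \eqref{KKT} is
\begin{gather}
L_j(\dot X(\theta_j))=0,\qquad L_j'(\dot X(\theta_j))+L_j(\dot X'(\theta_j))+\kappa_j\dot\theta_j=0,\label{L1}\\
\sum\bigl(\dot\mu_jL_j+\mu_j\dot\theta_jL_j'-\mu_jH_j(\dot X(\theta_j),\cdot)\bigr)=0.\label{L2}
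\end{gather}

\begin{lemma}\label{jacobi}
Let $q=1$ or $q=1-\cos(\theta-\theta_*)$. Consider a solution of \eqref{L1}--\eqref{L2} with $\dot X=qB$, $B\in\RR^m$. If $q(\theta_i)=0$ for some $i$, assume that $\dot\theta_i=0$ and $L_i(B)=0$. Then $B=0$ and $((\dot\mu_j),(\mu_j\dot\theta_j))\in\cN$.
\end{lemma}

\begin{proof}
Put $q_j=q(\theta_j)$. By \eqref{L1} and the hypothesis, $L_j(B)=0$ for all $j$. Hence $\ell(B)=0$ and $q_jL_j'(B)=-\kappa_j\dot\theta_j$. Evaluating \eqref{L2} at $B$ gives
$$\sum_{q_j>0}\mu_j\bigl(\kappa_j\dot\theta_j^2/q_j+q_jH_j(B,B)\bigr)=0.$$
The sum is nonempty since $k\geq2$. So $B=0$ and every $\kappa_j\dot\theta_j$ vanishes. Now \eqref{L2} is the required relation.
\end{proof}

\begin{proposition}\label{regular}
If $D=\emptyset$ and the $\theta_j$ are the only contacts, then $U$ is $C^r$ near $Z$.
\end{proposition}

\begin{proof}
Here $\cN=0$. By Lemma \ref{jacobi} with $q=1$, the Jacobian of $\Psi$ in $(A,(\theta_j),(\mu_j))$ is invertible. We can therefore solve \eqref{KKT} for these variables as $C^{r-1}$ functions of $Z$.

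The perturbed curves are admissible, because $\varphi''>0$ near the $\theta_j$ and $\varphi>0$ elsewhere. They have multipliers, so they are optimal. Thus the convex function $U$ has a subgradient $P$ of class $C^{r-1}$, and $U$ is $C^r$.
\end{proof}

Every point of \eqref{cone} therefore belongs to one of three classes:
\begin{itemize}
\item[(a)] $D=\emptyset$, and there is a contact $\theta_*$ other than the $\theta_j$;
\item[(b)] $D\neq\emptyset$ and $\dim\cN\leq1$;
\item[(c)] $\dim\cN\geq2$.
\end{itemize}

\subsection{Extremal ellipses with an extra or degenerate contact}

We show that these ellipses are locally determined by their jet at the offending contact.

\begin{proposition}\label{ab}
The classes {\rm(a)} and {\rm(b)} are small.
\end{proposition}

\begin{proof}
Fix $k$. Let $\mathcal W$ be the set of all pairs $(w,\theta_*)$ arising in class (a), and put
$$J(w,\theta_*)=(\theta_*,X(\theta_*),X'(\theta_*)).$$
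On $\mathcal W$ this map takes values in $\TT\times TM$, a $C^1$ manifold of dimension $2m-1$.

At a point of $\mathcal W$, a vector killed by $dJ$ has $\dot\theta_*=0$ and $\dot X=(1-\cos(\theta-\theta_*))B$. If $d\Psi$ also kills it, it is zero by Lemma \ref{jacobi}, since $\cN=0$. So $(\Psi,J)$ is a $C^1$ immersion near each point of $\mathcal W$, and hence locally bi-Lipschitz. As $\Psi=0$ on $\mathcal W$, the point $Z$ is locally a Lipschitz function of $J$ on $\mathcal W$. Countably many such neighborhoods cover $\mathcal W$. Thus class (a) has $\sigma$-finite $\cH^{2m-1}$ measure.

In class (b), relabel so that $1\in D$ and $\tau_1\neq0$ on $\cN\setminus\{0\}$. This is possible because $\dim\cN\leq1$. Now use the $C^1$ map
$$J(w)=\bigl(\theta_1,\ X(\theta_1),\ X'(\theta_1),\ L_1(X''(\theta_1))\bigr).$$
A vector killed by $dJ$ has $\dot\theta_1=0$, $\dot X=(1-\cos(\theta-\theta_1))B$ and $L_1(B)=0$. If $d\Psi$ also kills it, Lemma \ref{jacobi} gives $B=0$ and an element of $\cN$ with $\tau_1=0$. So the vector is zero, and again $Z$ is locally a Lipschitz function of $J$.

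Since $\kappa_1=0$, the point $J(w)$ lies on the graph of the function $(\theta,Y,Y')\mapsto H_Y(Y',Y')$ over $\TT\times TM$. This function is continuous, so its graph is $\cH^{2m}$-null. If $\partial K$ is $C^{2,\alpha}$, the function is locally $\alpha$-H\"older, and its graph has $\sigma$-finite $\cH^{2m-\alpha}$ measure.
\end{proof}

\subsection{Extremal ellipses with several degenerate contacts}

In class (c), we show that $U$ grows faster than quadratically in two directions. For $\eta=(a,\tau)\in\cN$ put
$$T\eta=-\sum e^{i\theta_j}\bigl((a_j+i\tau_j)L_j+\tau_jL_j'\bigr).$$

\begin{lemma}\label{rank}
If $\dim\cN\geq2$, then $T$ has real rank at least $2$.
\end{lemma}

\begin{proof}
Regard $(a,\tau)$ as the functional $f\mapsto\sum(a_jf(\theta_j)+\tau_jf'(\theta_j))$. Let $\mathcal D$ be the space of these functionals with complex coefficients and $\tau_j=0$ for $j\notin D$. Multiplication by $e^{i\theta}$ is an automorphism $\zeta$ of $\mathcal D$. Since the $\theta_j$ are distinct, its eigenvectors are the multiples of the point evaluations at the $\theta_j$. The complexification of $\cN$ is $\cN_\CC=\{\eta\in\mathcal D:\eta(L)=0\}$, and $T\eta=-(\zeta\eta)(L)$.

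Suppose that $T$ has rank at most $1$. Then
$$\cN_0=\{\eta\in\cN_\CC:\zeta\eta\in\cN_\CC\}$$
is the complexification of $\ker T$. It is nonzero and invariant under conjugation, so it also equals $\{\eta\in\cN_\CC:\zeta^{-1}\eta\in\cN_\CC\}$. Comparing the two descriptions gives $\zeta\cN_0\subset\cN_0$. Hence $\cN_0$ contains an eigenvector of $\zeta$. This says that some $L_j$ is zero, which is false.
\end{proof}

We identify complex forms with vectors of $\CC^m=\RR^{2m}$ through the pairing $\Re P(W)$. Let $\Pi$ be the orthogonal projection onto a real $2$-plane in $T\cN$.

\begin{lemma}\label{growth}
Let $Z$ be in class {\rm(c)}. Then $\Delta(W)/|W|^2\to\infty$ as $W\to0$ in the range of $\Pi$. If $\partial K$ is $C^{2,\alpha}$ and $\beta=\frac{2+\alpha}{1+\alpha}$, then for all small $W$,
\begin{equation}\label{beta}
|\Pi W|^\beta\leq C(\Delta(W)+|W|^2).
\end{equation}
\end{lemma}

\begin{proof}
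Let $X(\theta_1)$ lie on the ray through $(1,p)$. Positive curvature gives $\Lambda_1(1,x)\geq c|x-p|^2$ on $K$, that is,
\begin{equation}\label{quad}
|Y-\ell(Y)(1,p)|^2\leq C\ell(Y)\Lambda_1(Y),\qquad Y\in\cK.
\end{equation}
Let $\tilde X$ be optimal at $Z+W$, and apply this to $Y=\tilde X(\theta_1)$. Since $\ell(\tilde A-A)=O(|W|)$, we get from \eqref{Delta} that
\begin{equation}\label{stab}
|\tilde A-A|^2\leq C(\Delta(W)+|W|^2).
\end{equation}

Assume that $\partial K$ is $C^{2,\alpha}$. For small $\eta=(a,\tau)\in\cN$, put $\tilde\theta_j=\theta_j+\tau_j/\mu_j$ and $\tilde\Lambda_j=(\mu_j+a_j)L(\tilde\theta_j)\in\cK^*$. Taylor's formula gives
$$
\sum\tilde\Lambda_j=\ell+O(|\eta|^{1+\alpha}),\qquad-\sum e^{i\tilde\theta_j}\tilde\Lambda_j=P+T\eta+O(|\eta|^{1+\alpha}).
$$
Only degenerate contacts have been moved, so
$$\tilde\Lambda_j(X(\tilde\theta_j))=(\mu_j+a_j)\varphi(\tilde\theta_j)=O(|\eta|^{2+\alpha}).$$
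Therefore
$$
0\leq\sum\tilde\Lambda_j(\tilde X(\tilde\theta_j))\leq\Delta(W)-\Re T\eta(W)+C|\eta|^{2+\alpha}+C|\eta|^{1+\alpha}(|\tilde A-A|+|W|).
$$
With \eqref{stab}, this yields
\begin{equation}\label{Teta}
\Re T\eta(W)\leq C\bigl(\Delta(W)+|W|^2+|\eta|^{2+\alpha}\bigr).
\end{equation}
Using a fixed right inverse of $T$, take $T\eta=\epsilon|\Pi W|^{\beta-2}\Pi W$. The left side is $\epsilon|\Pi W|^\beta$, while $|\eta|^{2+\alpha}\leq C\epsilon^{2+\alpha}|\Pi W|^\beta$. A small fixed $\epsilon$ gives \eqref{beta}.

If $\partial K$ is only $C^2$, the same argument gives \eqref{Teta} with $o(|\eta|^2)$ in place of $|\eta|^{2+\alpha}$. Taking $T\eta=NW$, with $N$ an arbitrarily large constant, proves the first assertion.
\end{proof}

\begin{proposition}\label{c}
The class {\rm(c)} is small.
\end{proposition}

\begin{proof}
By Lemma \ref{growth}, $U$ is not twice differentiable at any point of the class. A convex function is twice differentiable almost everywhere, by Alexandrov's theorem, so the class is null.

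Now let $\partial K$ be $C^{2,\alpha}$. Choose $P$ and $\Pi$ for each $Z$ in the class. Split the class into countably many bounded sets $\mathcal B$ with the following properties. Inequality \eqref{beta} holds with one constant whenever $Z,Z+W\in\mathcal B$, and $\|\Pi-\Pi_0\|\leq1/4$ on $\mathcal B$ for one orthogonal projection $\Pi_0$ of rank $2$.

Following Minty \cite{Mi}, we use the variable $Q=Z+P$, which is bounded on $\mathcal B$. Let $Z$ and $\tilde Z=Z+W$ lie in $\mathcal B$. Convexity gives $\Delta(W)\leq\Re(\tilde P-P)(W)$, so
$$\Delta(W)+|W|^2\leq|\tilde Q-Q|\,|W|.$$
In particular $|W|\leq|\tilde Q-Q|$. If $|W|\geq2|W-\Pi_0W|$, then $|\Pi W|\geq|W|/4$, and \eqref{beta} gives $|W|\leq C|\tilde Q-Q|^{1+\alpha}$. So in all cases
\begin{equation}\label{cover}
|W|\leq C|\tilde Q-Q|^{1+\alpha}+2|W-\Pi_0W|.
\end{equation}

Divide $\mathcal B$ into $O(\rho^{-2m})$ pieces on which $Q$, and hence $Z$, varies by at most $\rho$. Divide each piece into $O(\rho^{-\alpha(2m-2)})$ parts on which $Z-\Pi_0Z$ varies by at most $\rho^{1+\alpha}$. By \eqref{cover}, each part has diameter $O(\rho^{1+\alpha})$. Hence $\cH^s(\mathcal B)<\infty$ for
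$$s=\frac{2m+\alpha(2m-2)}{1+\alpha}=2m-\frac{2\alpha}{1+\alpha}\leq2m-\alpha.\qedhere$$
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be a convex body with $C^r$ boundary, $r\in\{2,3,\dots,\infty,\omega\}$.
\begin{enumerate}
\item If $\partial K$ has positive Gauss curvature, then $\Sigma_r(K)$ has Lebesgue measure zero.
\item If in addition $\partial K$ is $C^{2,\alpha}$, $0<\alpha\leq1$, then $\Sigma_r(K)$ has $\sigma$-finite $\cH^{2n-\alpha}$ measure. In particular, $\dim\Sigma_r(K)\leq2n-1$ if $r\geq3$.
\item If $r=\omega$, then $\dim\Sigma_r(K)\leq 2n-1$ with no curvature hypothesis.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{regular}, \ref{ab} and \ref{c}, the set \eqref{cone} is small. Its slices $\{\lambda=\text{const}\}$ are all similar to $\Sigma_r(K)$. Fubini's theorem gives (1). Eilenberg's inequality \cite[2.10.25]{Fe} shows that almost every slice of a set of finite $\cH^{s+2}$ measure has finite $\cH^s$ measure, which gives (2).

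In case (3), $K$ is compact and semianalytic. The definition of $U$ then shows that its graph is subanalytic. A continuous subanalytic function is analytic outside a closed subanalytic set of positive codimension \cite{Ta}.
\end{proof}

\section{Sharpness of the bounds}

\subsection{Bodies near a prism}

Let $K_0=S\times[-1,1]$, where $S\subset\RR^{n-1}$ is a simplex with $0$ in its interior.

\begin{proposition}\label{prism}
Every convex body $K$ close enough to $K_0$ in the Hausdorff metric has $\cH^{2n-1}(\Sigma_1(K))>0$.
\end{proposition}

\begin{proof}
The facet functions of $K_0$ are the barycentric coordinates $\lambda_1,\dots,\lambda_n$ of $S$ and $\lambda_\pm=(1\pm z_n)/2$. By the product formula \cite[Ch.~5]{Kl} and \cite{Ba},
$$\cosh V_{K_0}=\max\{u_1,u_2\},\qquad u_1=\sum|\lambda_\nu|,\quad u_2=|\lambda_+|+|\lambda_-|.$$
Choose a small closed ball $B$, centered where $u_1=u_2>1$, on which the $n+2$ facet functions are nonzero and have distinct arguments. We may assume $|\nabla_{z_n}u_2|\geq2\delta>0$ on $B$.

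Suppose $K_i\to K_0$ and $\cH^{2n-1}(\Sigma_1(K_i))=0$. The convex functions $\cosh V_{K_i}$ converge locally uniformly to $\cosh V_{K_0}$. So their gradients converge where $u_1\neq u_2$ in $B$. The set $B\setminus\Sigma_1(K_i)$ is connected. For large $i$ it therefore contains a point where $|\nabla_{z_n}\cosh V_{K_i}|=\delta$.

Take multipliers with at most $n+1$ terms at these points, and pass to a limit. We obtain $Z=(1,z)$ with $z\in B$, and at most $n+1$ pairs $(\theta_j,\Lambda_j)$ with $\Lambda_j\geq0$ on $K_0$, such that
$$\sum\Lambda_j=\ell,\qquad-e^{i\theta_j}\Lambda_j(Z)=|\Lambda_j(Z)|,\qquad\sum|\Lambda_j(Z)|=\max\{u_1,u_2\},$$
and $|P(0,e_n)|=\delta$.

Write each $\Lambda_j$ as a nonnegative combination of facet functions. The total weight is some $t\in[0,1]$ on each $\lambda_\nu$, and $1-t$ on each of $\lambda_\pm$. So $\sum|\Lambda_j(Z)|\leq tu_1+(1-t)u_2$. Equality forces each $\Lambda_j$ to be a multiple of a single facet function. There are fewer than $n+2$ terms, so $t\in\{0,1\}$. Then $|P(0,e_n)|$ is $0$ or $|\nabla_{z_n}u_2|$, a contradiction.
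\end{proof}

\subsection{Extremal ellipses with two antipodal contacts}

Let $p,\tilde p\in\partial K$ lie in distinct parallel supporting hyperplanes, and let $\hat v$ be parallel to these. Put
\begin{equation}\label{E}
E_\lambda(\omega)=\frac{p+\tilde p}2+\frac{p-\tilde p}2\cos\omega+\lambda\hat v\sin\omega .
\end{equation}
If $E_\lambda(\RR)\subset K$, the two hyperplanes provide a multiplier. The ellipse is then extremal for each point $E_\lambda(\omega)$ with $\operatorname{Im}\omega<0$, and $V_K=|\operatorname{Im}\omega|$ there.

Suppose that $\partial K$ is $C^2$ with positive curvature and $\hat v\neq0$. Let $\lambda_*$ be the largest $\lambda$ with $E_\lambda(\RR)\subset K$. For $0\leq\lambda<\lambda_*$ the only contacts are $p$ and $\tilde p$, and both are nondegenerate. This situation is stable under perturbation. Hence $\lambda_*$ is a positive continuous function of the data, and $E_{\lambda_*}$ has a third contact unless the contact at $p$ or $\tilde p$ is degenerate.

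\begin{lemma}\label{third}
Suppose that $E_{\lambda_*}$ has a third contact, and fix $\omega$ with $\operatorname{Im}\omega<0$. Then $u(\lambda)=\cosh V_K(E_\lambda(\omega))$ is constant on $[0,\lambda_*]$, and
$$u(\lambda)\geq u(\lambda_*)+c(\lambda-\lambda_*)^2$$
for $\lambda$ slightly larger than $\lambda_*$, with $c>0$. In particular, $E_{\lambda_*}(\omega)\in\Sigma_2(K)$.
\end{lemma}

\begin{proof}
We have already seen that $u$ is constant on $[0,\lambda_*]$. Let $X_\lambda$ correspond to $E_\lambda$ by \eqref{ell}. The points $X_\lambda(\theta_1)$ and $X_\lambda(\theta_2)$ over $p$ and $\tilde p$ do not depend on $\lambda$.

For $\lambda>\lambda_*$, write the optimal curve as $X_\lambda+B$ with $B\in\RR^m$. Then
$$u(\lambda)-u(\lambda_*)=\ell(B)=\sum\Lambda_j(X_\lambda(\theta_j)+B),$$
so \eqref{quad} gives $|B|^2\leq C\ell(B)$.

Let $\Lambda_*\in\cK^*$ be a supporting function at the third contact $\theta_*$. Then $\Lambda_*(X_\lambda(\theta_*))$ is affine in $\lambda$ and vanishes at $\lambda_*$. It is positive at $\lambda=0$, because the open chord $(p,\tilde p)$ is interior to $K$. Admissibility therefore requires $|B|\geq c(\lambda-\lambda_*)$.
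\end{proof}

Our remaining examples have the following form. Let $f,\tilde f$ be strictly convex $C^2$ functions on $\RR^{n-1}$ with minimum $0$ at $0$. Fix $\psi\in C^\infty(\RR)$ with $\psi=0$ on $(-\infty,-\frac14]$ and $\psi''>0$ elsewhere. Put
\begin{equation}\label{lens}
K=\bigl\{(x',x_n):\ \psi(f(x')-1-x_n)+\psi(\tilde f(-x')-1+x_n)\leq\psi(0)\bigr\}.
\end{equation}
This body is strictly convex and as smooth as $f,\tilde f$. It is positively curved if their Hessians are positive definite. Where $f(x')+\tilde f(-x')<\frac32$, it is given by $f(x')-1\leq x_n\leq1-\tilde f(-x')$.

For small $y,\tilde y\in\RR^{n-1}$ and any $v\in\RR^{n-1}$, let $\Theta(y,\tilde y,v,\omega)$ be the point $E_1(\omega)$ of \eqref{E} with
$$p=(y,f(y)-1),\qquad\tilde p=(-\tilde y,1-\tilde f(\tilde y)),\qquad\hat v=(v,\nabla f(y)\cdot v).$$
The tangent hyperplanes at $p$ and $\tilde p$ are parallel exactly when $\nabla f(y)=\nabla\tilde f(\tilde y)$.

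Let $\omega_0=\frac\pi2-i$, so that $\cos\omega_0$ is imaginary and $\sin\omega_0$ is real. Differentiate $\Theta$ at $(0,0,v,\omega_0)$, and put $\xi=D^2f(0)\dot y$. A vector in the kernel satisfies
\begin{equation}\label{ker}
\dot\omega=-\xi\cdot v,\qquad\dot y+\dot{\tilde y}=2(\xi\cdot v)v,\qquad2\dot v\sin\omega_0=\dot{\tilde y}-\dot y .
\end{equation}

\begin{lemma}\label{chart}
Suppose that $G=D^2f(0)$ and $\tilde G=D^2\tilde f(0)$ are positive definite, with $G(v,v)\leq1$ and $\tilde G(v,v)<1$. Define $\tilde y$ by $\nabla\tilde f(\tilde y)=\nabla f(y)$. Then $(y,v,\omega)\mapsto\Theta$ is a $C^1$ diffeomorphism near $(0,v,\omega_0)$.
\end{lemma}

\begin{proof}
By \eqref{ker}, $G^{-1}(\xi,\xi)+\tilde G^{-1}(\xi,\xi)=2(\xi\cdot v)^2$. The Cauchy--Schwarz inequality forces $\xi=0$, and then the whole vector vanishes.
\end{proof}

\subsection{Rough curvature}

Write $y=(y_1,y'')$ and $v=(v_1,v'')$.

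\begin{proposition}\label{rough}
For $0<\alpha<1$ and $\epsilon>0$, there is a positively curved $C^{2,\alpha}$ body with $\dim\Sigma_2(K)>2n-\alpha-\epsilon$.
\end{proposition}

\begin{proof}
Choose $\alpha<h<\delta<1$ with $\delta+1-h>2-\alpha-\epsilon$. Let $F\subset[0,1]$ be the symmetric two-piece self-similar Cantor set of dimension $\delta$.

Fractional Brownian motion of index $h$ is almost surely locally $\alpha$-H\"older. Its graph over a fixed compact set of dimension $\delta\geq h$ almost surely has dimension $\delta+1-h$ \cite[Ch.~18]{Ka}. Fix a path $\mathsf w$, with $\mathsf w(0)=0$, for which this holds over each $F\cap[0,1/j]$. Define $f_1$ by $f_1(0)=f_1'(0)=0$ and
$$f_1''=1+\eta\bigl(\mathsf w-N\operatorname{dist}(\cdot,F)^\alpha\bigr)\quad\text{on }[-2,2],$$
with $f_1''$ continued by constants. Here $N$ is large, and then $\eta>0$ is so small that $f_1''\geq\frac12$.

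Let $R(s,t)=\int_0^t(t-u)(f_1''(s+u)-f_1''(s))\,du$ be the second order Taylor remainder. For large $N$, it has two properties.
\begin{itemize}
\item[(i)] If $s\in F$ and $|t|\leq1$, then $R(s,t)\leq-c|t|^{2+\alpha}$. Indeed, between $s$ and $s+t/2$ there is an interval of length comparable to $|t|$ that misses $F$.
\item[(ii)] Each gap $(a-l,a+l)$ of $F$ contains a point $s$ with $R(s,a+l-s)\geq cl^{2+\alpha}$. Take $s$ to minimize $f_1''$ on the closed gap. On the outer quarters of the gap, $f_1''$ exceeds $f_1''(a)\geq f_1''(s)$ by at least $cl^\alpha$.
\end{itemize}

Use \eqref{lens} with $f=f_1(y_1)+|y''|^2/2$ and $\tilde f=|y|^2/4$. Work in the coordinates of Lemma \ref{chart} near $(0,e_1,\omega_0)$. The ellipse at the base point is a unit circle. By (i), it lies in $K$ and touches $\partial K$ only at $\pm e_n$, nondegenerately at $e_n$.

Let $2b(y)$ be the vertical distance between the two tangent hyperplanes. Then $b$ is $C^1$ and $b(0)=1$. For small real $\phi$, the height of $E_1(\phi)$ above the lower boundary of $K$ is
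$$\tfrac12\bigl(b(y)-D^2f(y)(v,v)\bigr)\phi^2-R(y_1,t)+O(|\phi|^3),\qquad t=v_1\phi+O(\phi^2),$$
uniformly in the parameters. Let $\mathcal O$ be the set of parameters near the base point where the first term vanishes.

At points of $\mathcal O$ with $y_1\in F$, property (i) shows that the ellipse lies in $K$, so $\lambda_*=1$. Each such point is a limit of points of $\mathcal O$ at which $y_1$ is given by (ii) in a small gap. At these the ellipse leaves $K$, so $\lambda_*<1$. Both contacts of $E_{\lambda_*}$ are then nondegenerate, and Lemma \ref{third} applies. Since $\lambda_*$ is continuous and $\Sigma_2(K)$ is relatively closed, $\Sigma_2(K)$ contains the image of $\mathcal O\cap\{y_1\in F\}$.

Replace the coordinate $v_1$ by $\kappa=(b(y)-|v''|^2)/v_1^2$. The last set becomes $\{y_1\in F,\ \kappa=1+\eta\mathsf w(y_1)\}$, with $2n-2$ free coordinates. Its dimension is at least $2n-2+\delta+1-h$.
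\end{proof}

\subsection{Vanishing curvature}

The next example builds on Kiselman's observation \cite{Ki} that adding convex curves like $x^4$ and $x^6$ destroys smoothness. Cantor sets of flat points are used for Minkowski sums in \cite{BJ}.

\begin{proposition}\label{flat}
There is a strictly convex $C^\infty$ body for which $\Sigma_8(K)$ has positive Lebesgue measure.
\end{proposition}

\begin{proof}
Let $F\subset[-1,1]$ be a Cantor set containing $0$ and $\pm1$, with positive measure in every neighborhood of $0$. Take even $C^\infty$ functions $\beta_1,\beta_2$ with equal integrals, zero for $|s|\geq1$ and positive for $0<|s|<1$. Require $\beta_1=s^2$ and $\beta_2=s^4$ near $0$.

Define $f_1,f_2$ by $f_i(0)=f_i'(0)=0$ and the following rule. On $F$ put $f_i''=0$. For $|s|>1$ put $f_i''=e^{-1/(|s|-1)}$. On each gap $(a-l,a+l)$ put
$$f_i''(s)=e^{-1/l}\beta_i((s-a)/l).$$
These functions are smooth and strictly convex, and $f_1'=f_2'$ on $F$ and at each midpoint $a$. Use \eqref{lens} with $f=f_1(y_1)+|y''|^2$ and $\tilde f=f_2(y_1)+|y''|^2$.

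By \eqref{ker}, the map $\Theta_0(y,v,\omega)=\Theta(y,y,v,\omega)$ is a smooth diffeomorphism on a small neighborhood of $(0,0,\omega_0)$. We work there. If $y_1$ is a midpoint, the ellipse lies in $K$ and has exactly two contacts, both nondegenerate, since it is close to the segment $[-e_n,e_n]$. We claim that the corresponding point $z^0$ is in $\Sigma_8(K)$. Taking closures, $\Sigma_8(K)$ then contains $\Theta_0(\{y_1\in F\})$, which has positive measure.

Let $y_1=a$ at $z^0$, and suppose that $V_K$ is $C^8$ near $z^0$. Optimal curves vary continuously, and a multiplier needs at least two contacts. So for $z$ near $z^0$ the extremal ellipse has exactly two contacts, with parallel tangent hyperplanes. Thus $z=\Theta(y,\tilde y,v,\omega)$ with nearby parameters, $y''=\tilde y''$, and
$$f_1'(y_1)=f_2'(\tilde y_1)=:f_1'(a)+\tau .$$

The gradient $P=-e^{i\theta_1}\Lambda_1-e^{i\theta_2}\Lambda_2$ of $U$ is a $C^7$ function of $z$. The form $P(0,\cdot)$ is a nonzero multiple of the common normal, so $\nabla f(y)$ is $C^7$ in $z$. The line $t\mapsto P(1,te_n)$ crosses the unit circle transversally, exactly at the two values of $t$ where the tangent hyperplanes meet the $x_n$-axis. These values are $-1-f^*(\nabla f(y))$ and $1+\tilde f^*(\nabla f(y))$, where $*$ denotes the Legendre transform. It follows that $\tau$ and
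$$R_i=f_i^*(f_1'(a)+\tau)-f_i^*(f_1'(a))-a\tau\qquad(i=1,2)$$
are $C^7$ functions of $z$. By construction,
$$|y_1-a|\asymp|\tau|^{1/3},\quad|\tilde y_1-a|\asymp|\tau|^{1/5},\quad R_1\asymp|\tau|^{4/3},\quad R_2\asymp|\tau|^{6/5}.$$

Hence $z$ is within $O(|\tau|^{1/5})$ of the hypersurface $\Theta_0(\{y_1=a\})$. On the normal line at $z^0$, the function $\tau$ therefore vanishes to some order $\nu\in\{1,\dots,5\}$. Then $R_1$ and $R_2$ vanish to orders $4\nu/3$ and $6\nu/5$. Both numbers are less than $7$, so both must be integers. This is impossible.
\end{proof}

Propositions \ref{prism}, \ref{rough} and \ref{flat} prove the following.

\begin{theorem}\label{sharp}
For every $n\geq2$, the bound $2n-1$ in Theorem \ref{main} is attained by all smooth positively curved bodies near $K_0$. The exponent $2n-\alpha$ cannot be lowered for any $\alpha\in(0,1]$. Without positive curvature, part {\rm(1)} fails for $8\leq r\leq\infty$.
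\end{theorem}

\subsection{The conjecture of Burns, Levenberg and Ma`u}

Call a convex body $K'\subset\RR^2$ \emph{tame} if $V_{K'}$ is smooth on $\CC^2\setminus K'$ outside a pluripolar set. The conjecture in \cite[\S3]{BLM3} asserts that, for every smoothly bounded convex body $K\subset\RR^2$,
\begin{enumerate}
\item $V_K$ is the maximum of finitely many extremal functions of tame bodies;
\item $V_K$ is a uniform limit of extremal functions of tame bodies.
\end{enumerate}

\begin{theorem}\label{conj}
Each of {\rm(1)} and {\rm(2)} fails for some positively curved $C^\infty$ body.
\end{theorem}

\begin{proof}
Pluripolar subsets of $\CC^2$ are $\cH^3$-null. So by Proposition \ref{prism}, no body near the square is tame. Let $K$ be a smooth positively curved body near the square. If $V_{K_i}\to V_K$ uniformly, then $K_i\to K$. Indeed, $K_i\subset\{V_K\leq o(1)\}$. Also, a point at distance $\delta$ from $K_i$ is separated from it by a slab of bounded width, so $V_{K_i}\geq c(\delta)>0$ there. Thus (2) fails.

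For (1), use \eqref{lens} with $f(x)=\tilde f(-x)=x^2/4+\chi(x)$. Here $\chi$ is smooth and convex, $\chi=0$ for $x\leq\frac14$, and $\chi(\frac12)>1$. For $y=0$ and $v=1$ we have $\lambda_*<\frac12$. The contacts of $E_{\lambda_*}$ at $p,\tilde p$ are nondegenerate. So it has further contacts, and these all lie on the half where $\sin\omega>0$. The same holds for small $y$.

By Lemma \ref{chart}, the points $E_{\lambda_*}(\omega)$ form a set of positive $\cH^3$ measure. If (1) held, then near one of them $\cosh V_K$ would be a maximum of finitely many smooth functions. The function $u$ of Lemma \ref{third} would then be a finite maximum of smooth functions $u_j$ near $\lambda_*$.

At this point every further contact has a supporting function with $\Lambda(0,\hat v)<0$, while $\ell$ and the supporting functions at $p,\tilde p$ vanish on $(0,\hat v)$. So every multiplier uses only $p$ and $\tilde p$, and $P$ is unique. Limits of multipliers at nearby points are multipliers, so their forms $P$ converge to this one. Hence $U$ is differentiable at the point, and $u'(\lambda_*)=0$.

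Each $u_j$ with $u_j(\lambda_*)=u(\lambda_*)$ thus has $u_j'(\lambda_*)=0$. It also has $u_j''(\lambda_*)\leq0$, since $u$ is constant to the left of $\lambda_*$. This contradicts the quadratic lower bound in Lemma \ref{third}.
\end{proof}

\section{A convex body with smooth extremal function}

In this section $(x,y)$ are coordinates in $\RR^2$. We round off three alternate vertices of a regular hexagon.

Put $\sigma=\frac{11}{25}$. Choose an even $C^\infty$ function $\chi$ with
$$
\chi(y)=\frac{2-|y|}{\sqrt3}\quad\bigl(|y|\geq\tfrac45\bigr),\qquad0<-\chi''(y)<\frac{\sigma}{(1-y^2)^{3/2}}\quad\bigl(|y|<\tfrac45\bigr).
$$
This is possible because $\int_0^{4/5}\sigma(1-y^2)^{-3/2}dy=4\sigma/3>1/\sqrt3$. Let $K_1=\{x\leq\chi(y)\}$, and let $K_2,K_3$ be its rotations by $2\pi/3$ and $4\pi/3$. Set
$$K=K_1\cap K_2\cap K_3,\qquad\Gamma_j=K\cap\partial K_j.$$
The three arcs $\Gamma_j$ meet at the corners $(1/\sqrt3,\pm1)$ and $(-2/\sqrt3,0)$. The outer normals of $\partial K_1$ have angles in $[-\frac\pi6,\frac\pi6]$. The curves $\partial K_2$ and $\partial K_3$ contain maximal horizontal rays in $y=1$ and $y=-1$ respectively. Let $\Gamma_\pm$ be these rays without their endpoints.

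\begin{lemma}\label{hidden}
Let $E\subset K$ be an ellipse, not a segment. Suppose that it touches $\Gamma_1$ at two points, or at a point where the two curvatures agree. Then $E\cap(\partial K_2\cup\partial K_3)\subset\Gamma_+\cup\Gamma_-$.
\end{lemma}

\begin{proof}
The function $\chi(y)-\sigma\sqrt{1-y^2}$ has positive second derivative on $(-1,1)$. Let $l$ be its tangent at a point $y_0$ with $|y_0|<\frac45$, and let $E_0$ be the ellipse
$$x=l(y)\pm\sigma\sqrt{1-y^2}.$$
It lies in $K_1$ and is tangent to both lines $y=\pm1$. It touches $\Gamma_1$ at height $y_0$, where it has strictly larger curvature than $\Gamma_1$.

The value $l(1)$ increases with $y_0$, and equals $\sqrt3-3\sigma$ at $y_0=-\frac45$. By symmetry, $l\geq\sqrt3-3\sigma$ on $[-1,1]$. So for $\cos\phi<0$, the support function of $E_0$ satisfies
$$h_{E_0}(\phi)\leq(\sqrt3-3\sigma)\cos\phi+(\sigma^2\cos^2\phi+\sin^2\phi)^{1/2}.$$
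In particular,
\begin{equation}\label{num}
h_{E_0}(\pm\tfrac{2\pi}3)<0.69<\chi(\tfrac45),\qquad h_{E_0}(\pm\tfrac{5\pi}6)<1 .
\end{equation}
A point of $\partial K_2\setminus\Gamma_+$ has component at least $\chi(\frac45)$ in direction $\frac{2\pi}3$, or component $1$ in direction $\frac{5\pi}6$. The symmetric statement holds for $K_3$. It therefore suffices to choose $E_0$ with $u:=h_{E_0}-h_E\geq0$ on $(\frac\pi2,\frac{3\pi}2)$.

If $E$ has two contacts with $\Gamma_1$, with normal angles $\phi_1<\phi_2$, let $E_0$ touch $\Gamma_1$ with normal angle $\phi_0\in(\phi_1,\phi_2)$. In the other case, let $E_0$ touch at the contact point, with normal angle $\phi_0$, and take $\phi_1<\phi_0<\phi_2$ close together. Either way,
$$u(-\tfrac\pi2)\geq0,\quad u(\phi_1)\leq0,\quad u(\phi_0)\geq0,\quad u(\phi_2)\leq0,\quad u(\tfrac\pi2)\geq0 .$$
If $u$ were negative somewhere in $(\frac\pi2,\frac{3\pi}2)$, it would have at least six zeros on the circle, counted with multiplicity. But two distinct ellipses have at most four common tangents, by B\'ezout's theorem for the dual conics.
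\end{proof}

\begin{theorem}\label{empty}
For this convex body, $V_K\in C^\infty(\CC^2\setminus K)$.
\end{theorem}

\begin{proof}
Fix $z\notin K$ and $Z=(1,z)$. We first find an optimal curve $X$ whose ellipse $E$ meets all three arcs. Suppose $E$ misses $\Gamma_1$, say. All contact normals then have angles in $[\frac\pi2,\frac{3\pi}2]$, so a multiplier must consist of the two lines $y=\pm1$. Adding $t(0,1,0)$ to $X$, with $t>0$, moves the points of $E$ horizontally to the right and keeps them in $K_2\cap K_3$. We increase $t$ until $E$ meets $\Gamma_1$.

Define $g_j$ from $K_j$ as $g$ was defined from $K$, and put $\varphi_j=g_j\circ X$. There are two cases.

\emph{Case 1: each $\varphi_j$ has a single zero, and it is nondegenerate.} Then $\min_\theta\varphi_j$ is a smooth function of $(A,Z)$ nearby. Its differential in $A$ is the supporting function $L_j$ at the contact.

The forms $L_1,L_2,L_3$ are independent. Otherwise one of the three normals would be a nonnegative combination of the other two, which their angles exclude. So the equations $\min_\theta\varphi_j=0$ define $A$ as a smooth function of $Z$.

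The resulting curves are admissible and meet all three arcs. Any three normals, one from each arc, have $0$ in their convex hull. So these curves have multipliers, and $U=\ell(A)$ is smooth near $Z$.

\emph{Case 2: some $\varphi_j$, say $\varphi_1$, has two zeros or a degenerate zero.} We claim that $E$ meets $\partial K_2\cup\partial K_3$ only in $\Gamma_+\cup\Gamma_-$. If $E$ is not a segment, this is Lemma \ref{hidden}. A segment meeting all three arcs joins a corner to the opposite arc through the interior of $K$, so its contacts are nondegenerate. It meets $\Gamma_1$ twice only if it joins the corners $(1/\sqrt3,\pm1)$, and these lie in $\Gamma_\pm$. This proves the claim.

Subtract a small positive multiple of $(0,1,0)$ from $X$. We obtain an optimal curve that touches $\partial K$ only inside the two horizontal segments. Let $\Lambda_\pm=(1\mp y)/2$. Neither vanishes identically on this curve, so $\Lambda_\pm(Z)\neq0$.

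For $Z'$ near $Z$, choose $A'$ near $A$ with $\Lambda_\pm(A')=|\Lambda_\pm(Z')|$. The new ellipse lies in the strip $|y|\leq1$, touches both edges, and is close to the old one. So it lies in $K$ and is extremal. Hence $U=|\Lambda_+|+|\Lambda_-|$ near $Z$, which is smooth. (This last step is the parallel segment argument of \cite[Theorem 3.2]{BLM3}.)
\end{proof}

\end{document}
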